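\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\vfi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{A short proof of Nicolas's theorem\\
on small values of the Euler function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n)=(n/\vfi(n)-e^\ga\log\log n)\sqrt{\log n}$. Assuming the Riemann
hypothesis, J.-L.~Nicolas found the upper limit of $c(n)$, its maximum, its
minimum on primorials, and a primorial from which it stays below its upper
limit. We give a shorter proof of these four results, with the same
constants. It uses the explicit formula in integrated form and needs no
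numerical bound for the error term in the prime number theorem. The only
machine computation retained is Nicolas's evaluation of $c$ at the first
primorials, over a smaller range.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{secint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\vfi$ for Euler's function and $\ga$ for Euler's constant. It has
been known since Landau's work of 1903 that the maximal order of
$n/\vfi(n)$ is $e^\ga\log\log n$ (cf.\ \cite[Theorem 328]{HW}). Rosser and
Schoenfeld gave an explicit upper bound in 1962 (cf.\
\cite[Theorem 15]{RS}). In 1983, Nicolas \cite{Nic83} brought the Riemann
hypothesis (RH) into the subject. If $p_1<p_2<\cdots$ are the primes and
$N_k=p_1\cdots p_k$, he showed that RH holds exactly when
$N_k/\vfi(N_k)>e^\ga\log\log N_k$ for every $k$.

In 2012 he determined the size of the difference. Put
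\[
c(n)=\Big(\frac{n}{\vfi(n)}-e^\ga\log\log n\Big)\sqrt{\log n}
\]
and, with $\rho$ running over the nontrivial zeros of $\zeta$ counted with
multiplicity (cf.\ \cite[Chapter 12]{Dav}),
\begin{equation}\label{beta}
\be=\sum_\rho\frac1{\rho(1-\rho)}=2+\ga-\log 4\pi=0.04619\ldots
\end{equation}
Our purpose is to give a simpler proof of the following result
\cite[Theorem 1.1]{Nic12}.

\begin{theorem}[Nicolas]\label{thm}
If RH holds, then
\begin{align}
&\limsup_{n\to\infty}c(n)=e^\ga(2+\be)=3.6444150964\ldots,\label{t1}\\
&c(n)<e^\ga(2+\be)\quad\text{for all }
  n\geq N_{120569}=2\cdot3\cdots1591883,\label{t2}\\
&c(n)\leq c(N_{66})=4.0628356921\ldots\quad\text{for all }n\geq2,\label{t3}\\
&c(N_k)\geq c(2)=2.2085892614\ldots\quad\text{for all }k\geq1.\label{t4}
\end{align}
\end{theorem}

Nicolas later found the exact threshold in \eqref{t2} (cf.\ \cite{Nic24}),
and Doukali \cite{Dou} deduced from the estimates of \cite{Nic12} an
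analogue for integers prime to a fixed number. The method of \cite{Nic83}
was carried over to arithmetic progressions by Akbary and Francis
\cite{AF}. The only earlier proof of Theorem \ref{thm} known to us is that
of \cite{Nic12}. We keep RH as a hypothesis and make no use of the recent
work described in \cite{Ban}.

Let $\theta(x)=\sum_{p\leq x}\log p$ and $\psi(x)=\sum_{p^m\leq x}\log p$.
The proof in \cite{Nic12} rests on sharp pointwise estimates for these
functions. It uses Schoenfeld's bound
$|\theta(x)-x|\leq\sqrt x\log^2x/(8\pi)$, Dusart's verification of
$\theta(x)<x$ up to $8\cdot10^{11}$, and a study of $\psi-\theta$ in three
ranges, which includes a tabulation up to $2^{32}$. Two observations make
all of this unnecessary.

The first is that $n/\vfi(n)$ can be bounded above, for every $n$ and with
no error term, by means of an integral of $t-\theta(t)$ that starts at
$\log n$ rather than at a prime $p_k$. The difference $\theta(x)-x$ then
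never appears outside the integral in the upper bound, which is the
delicate half of the theorem.

The second is that $\psi-\theta$ is needed only under this integral. It
lies between $\psi(t^{1/2})$ and $\psi(t^{1/2})+\psi(t^{1/3})+\psi(t^{1/5})$,
and the calculation that treats $\psi(t)$ treats these terms at the same
time.

Much of the framework is borrowed. The integral $I$ and the series $W$
below, the concavity argument for the lower bound, the use of simultaneous
approximation, and the reduction to primorials in Section \ref{secproof}
come from \cite{Nic83,Nic12}. Identity \eqref{P} is a classical partial
summation (cf.\ \cite{RS}). Subtracting a multiple of $\log n$ and then
maximizing prime by prime is Ramanujan's device for superior highly
composite numbers \cite{Ram}, and the primes are already cut at $\log n$ in
the usual proof of Landau's theorem. The upper bound for $\psi-\theta$ is
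due to Costa Pereira \cite{CP}.

\subsection{Notation and results used}

Throughout, $x_0=10^8$ and $L=\log x$. We use the prime number theorem
$\theta(x)\sim x$ and the following classical facts.

Put $\eta_p=-\log(1-1/p)-1/p$, so that $0<\eta_p\leq 1/(2p(p-1))$.
Mertens's theorem (cf.\ \cite[Theorems 427 and 428]{HW}) states that
\begin{equation}\label{mertens}
\lim_{x\to\infty}\Big(\sum_{p\leq x}\frac1p-\log\log x\Big)=B,
\qquad B=\ga-\sum_p\eta_p.
\end{equation}

If $y\geq2$ is not a prime power, the explicit formula (cf.\
\cite[Chapter 17]{Dav}) reads
\begin{equation}\label{explicit}
y-\psi(y)=\sum_\rho\frac{y^\rho}{\rho}+r(y),\qquad
r(y)=\log2\pi+\tfrac12\log(1-y^{-2})\in(0,2).
\end{equation}
The partial sums over $|\Im\rho|\leq T$ converge boundedly on every compact
subinterval of $[2,\infty)$. Under RH we have $\rho(1-\rho)=|\rho|^2$, so
the function
\[
W(x)=\sum_\rho\frac{x^{\rho-1/2}}{\rho(1-\rho)}
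\]
is real and satisfies $|W(x)|\leq\be$.

Two elementary inequalities will also be needed, and we recall their proofs.
The first is
\begin{equation}\label{costa}
\psi(t^{1/2})\leq\psi(t)-\theta(t)\leq
\psi(t^{1/2})+\psi(t^{1/3})+\psi(t^{1/5}).
\end{equation}
For $p\leq t$, let $a=\lfloor\log t/\log p\rfloor\geq1$. Comparing the
coefficients of $\log p$, we need
$\lfloor a/2\rfloor\leq a-1\leq
\lfloor a/2\rfloor+\lfloor a/3\rfloor+\lfloor a/5\rfloor$.
The left inequality is clear. The right one holds for $1\leq a\leq6$, and
its right side grows by at least $3+2+1$ when $a$ grows by $6$.

The second is a weak form of Chebyshev's bound:
\begin{equation}\label{cheb}
\theta(x)\geq 2x/3\qquad(x\geq x_0).
\end{equation}
Every $\binom mj$ divides $e^{\psi(m)}$, so $2^m\leq(m+1)e^{\psi(m)}$. Since
$\psi(x)-\theta(x)\leq\sqrt x\log x$, we get
$\theta(x)\geq(x-1)\log2-\log(x+1)-\sqrt x\log x$, and \eqref{cheb} follows.

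Finally, we use the outcome of a direct evaluation of $c(N_k)$. It gives the
values of $c(2)$ and $c(N_{66})$ stated above and, for
$p_k\leq1.5\cdot10^8$,
\begin{equation}\label{table}
c(2)\leq c(N_k)\leq c(N_{66}),\qquad
c(N_k)<e^\ga(2+\be)\ \text{ if }k\geq120569.
\end{equation}
Nicolas carried out this evaluation with $30$ digits for all
$p_k\leq10^9$ (cf.\ \cite[\S4]{Nic12}); we have not repeated it. A finite
check of this kind is inherent in the statement, since $c(N_{120568})$
exceeds $e^\ga(2+\be)$ by only about $3\cdot10^{-6}$. Nothing else from
\cite{Nic83} or \cite{Nic12} is assumed.

\subsection{Organization of the article}

Section \ref{secI} compares $n/\vfi(n)$ with an integral $I(x)$ and
estimates this integral under RH. The resulting bounds for $c(n)$ are given
in Section \ref{secc}, and Theorem \ref{thm} is deduced in Section
\ref{secproof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
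\section{Estimate of $I(x)$}\label{secI}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $t>1$, let $h(t)=1/(t\log t)$ be the derivative of $\log\log t$, and let
$w(t)=-h'(t)>0$. For $x>1$, put
\[
I(x)=\int_x^\infty(t-\theta(t))\,w(t)\,dt.
\]
This is $-K(x)$ in the notation of \cite{Nic12}. The first lemma does not
depend on RH.

\begin{lem}\label{lemI}
The integral $I(x)$ converges. If $n\geq3$ and $x=\log n$, then
\begin{equation}\label{up}
\frac n{\vfi(n)}\leq e^{\ga+I(x)}\log x.
\end{equation}
If $x\geq3$ and $p_k\leq x<p_{k+1}$, then
\begin{equation}\label{low}
\frac{N_k}{\vfi(N_k)}\geq e^{\ga+I(x)-1/x}\log\theta(x).
\end{equation}
\end{lem}

\begin{proof}
Consider
\[
P(x)=\sum_{p\leq x}\big(h(p)-h(x)\big)\log p
=\sum_{p\leq x}\frac1p-h(x)\theta(x).
\]
The function $P(x)+xh(x)-\log\log x$ is continuous, because the term of
index $p$ in the first sum vanishes at $x=p$. Away from the primes its
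derivative is $-(x-\theta(x))w(x)$, and by \eqref{mertens} it tends to $B$.
Hence $I(x)$ converges and
\begin{equation}\label{P}
P(x)=B+\log\log x-xh(x)+I(x).
\end{equation}
Now $h(p)-h(x)\geq0$ exactly when $p\leq x$. So, for every $n$ and every
$x>1$,
\[
\sum_{p\mid n}\frac1p-h(x)\log n\leq
\sum_{p\mid n}\big(h(p)-h(x)\big)\log p\leq P(x).
\]
Adding $\sum_{p\mid n}\eta_p=\ga-B-\sum_{p\nmid n}\eta_p$ and using
\eqref{P}, we obtain
\[
\log\frac n{\vfi(n)}\leq
\ga+I(x)+\big[\log\log x+h(x)(\log n-x)\big]-\sum_{p\nmid n}\eta_p,
\]
with equality when $n=\prod_{p\leq x}p$.

The choice $x=\log n$ gives \eqref{up}. In the case of equality,
$\log n=\theta(x)>1$, and the bracket is at least $\log\log\theta(x)$ because
$\log\log$ is concave. As
$\sum_{p>x}\eta_p\leq1/(2\lfloor x\rfloor)\leq1/x$, this gives \eqref{low}.
\end{proof}

For a given $x>1$ and a function $g$ of $t$, write
\[
M(g)=\sqrt x\,L\int_x^\infty g(t)w(t)\,dt,\qquad
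A(x)=M\big(t-\theta(t)\big)=\sqrt x\,L\,I(x).
\]
The functional $M$ is linear and preserves inequalities, and
$M(1)=x^{-1/2}$.

\begin{lem}\label{lemM}
For $x>1$ and $\Re z\leq1/2$,
\[
M(t^z)=\frac{x^{z-1/2}}{1-z}\Big(1-\frac{\de_z}{L}\Big)
\quad\text{with}\quad|\de_z|\leq1.
\]
Moreover $\de_z\geq0$ for $0\leq z\leq1/2$, and $\de_{1/2}\geq L/(L+4)$.
\end{lem}

\begin{proof}
We have $w(t)=t^{-2}(1/\log t+1/\log^2t)=\int_0^\infty(1+u)t^{-2-u}\,du$.
By Fubini's theorem,
\[
M(t^z)=x^{z-1/2}\int_0^\infty\frac{1+u}{1+u-z}\,Le^{-Lu}\,du.
\]
Since $\frac{1+u}{1+u-z}=\frac1{1-z}\big(1-\frac{zu}{1+u-z}\big)$, the
stated formula holds with
\[
\de_z=\int_0^\infty\frac z{1+u-z}\,L^2ue^{-Lu}\,du.
\]
Here $L^2ue^{-Lu}$ is a probability density with mean $2/L$. The fraction
has modulus at most $1$, and it is nonnegative for $0\leq z\leq1/2$. For
$z=1/2$ it is the convex function $1/(1+2u)$, so Jensen's inequality gives
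$\de_{1/2}\geq1/(1+4/L)$.
\end{proof}

\begin{prop}\label{propA}
Assume RH. For $x\geq x_0$,
\[
2+W(x)-\frac{2.16}{L}\leq A(x)\leq2+W(x)-\frac{0.1}{L}.
\]
\end{prop}

\begin{proof}
For $m\in\{1,2,3,5\}$, let $D_m=M\big(t^{1/m}-\psi(t^{1/m})\big)$. Take
$y=t^{1/m}$ in \eqref{explicit} and integrate term by term. Lemma
\ref{lemM} gives
\begin{equation}\label{D}
D_m=\sum_\rho\frac{m\,x^{\rho/m-1/2}}{\rho(m-\rho)}
\Big(1-\frac{\de_{\rho/m}}L\Big)+r_m,\qquad0<r_m<\frac2{\sqrt x}.
\end{equation}
To justify this, note that termwise integration over $[x,X]$ is allowed by
bounded convergence. Since $|\rho(m-\rho)|\geq\rho(1-\rho)$, Lemma
\ref{lemM} applied at $X$ shows that
$\sum_\rho\big|\rho^{-1}\int_X^\infty t^{\rho/m}w(t)\,dt\big|=O(X^{-1/2})$.
We may therefore let $X\to\infty$, which also proves that $D_m$ converges.

For $x\geq x_0$ we have $L\geq18.42$ and
\[
Lx^{-1/6}\leq0.856,\quad Lx^{-1/4}\leq0.185,\quad
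Lx^{-3/10}\leq0.074,\quad Lx^{-1/2}\leq0.002,
\]
because these four functions decrease for $x\geq e^6$. From \eqref{D} and
\eqref{beta},
\begin{equation}\label{err}
|D_1-W(x)|+\sum_{m=2,3,5}|D_m|\leq
\frac\be L+\frac{10\be(1+1/L)}{x^{1/4}}+\frac8{\sqrt x}\leq\frac{0.16}L.
\end{equation}
From Lemma \ref{lemM},
\begin{gather}
2-\frac2L\leq M(t^{1/2})\leq2-\frac2{L+4}\leq2-\frac{1.64}L,\label{sq}\\
M(t^{1/3})+M(t^{1/5})\leq\frac32x^{-1/6}+\frac54x^{-3/10}
\leq\frac{1.38}L.\label{cube}
\end{gather}
Finally $A(x)=D_1+M(\psi-\theta)$, so \eqref{costa} yields
\[
D_1+M(t^{1/2})-D_2\leq A(x)\leq
D_1+\sum_{m=2,3,5}\big(M(t^{1/m})-D_m\big).
\]
Inserting \eqref{err}--\eqref{cube} proves both bounds, since
$0.16-1.64+1.38=-0.1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding $c(n)$}\label{secc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{propc}
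Assume RH. Every integer $n$ with $\log n\geq x_0$ satisfies
\begin{equation}\label{cup}
c(n)<e^\ga\big(2+W(\log n)\big)\leq e^\ga(2+\be).
\end{equation}
If $x\geq x_0$ and $p_k\leq x<p_{k+1}$, then
\begin{equation}\label{clow}
c(N_k)\geq e^\ga\,\frac{\sqrt{\theta(x)}\log\theta(x)}{\sqrt x\log x}
\Big(2+W(x)-\frac{2.2}{\log x}\Big).
\end{equation}
\end{prop}

\begin{proof}
Take $x=\log n$. By Proposition \ref{propA}, $0<A(x)<3$, so $0<I(x)<1$. As
$e^v-1\leq v+v^2$ on $[0,1]$, inequality \eqref{up} gives
\[
e^{-\ga}c(n)\leq\sqrt x\,L\,(e^{I(x)}-1)\leq A(x)+\frac{9}{\sqrt x\,L}
<A(x)+\frac{0.1}L\leq2+W(x).
\]
For the second assertion, \eqref{low} and $e^v-1\geq v$ give
\[
e^{-\ga}c(N_k)\geq\frac{\sqrt{\theta(x)}\log\theta(x)}{\sqrt x\,L}
\Big(A(x)-\frac L{\sqrt x}\Big).
\]
It remains to apply Proposition \ref{propA} and the bound
$L^2/\sqrt x\leq0.04$, valid for $x\geq x_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
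\section{Proof of Theorem \ref{thm}}\label{secproof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with \eqref{t1}. By \eqref{cup}, the upper limit is at most
$e^\ga(2+\be)$. For each $j\geq1$, apply Dirichlet's theorem on
simultaneous approximation (cf.\ \cite[Theorem 201]{HW}) to the finitely
many numbers $j\,\Im\rho/(2\pi)$ with $|\Im\rho|\leq j$. It provides a
positive multiple $u_j$ of $j$ such that $|e^{iu_j\Im\rho}-1|\leq1/j$ for
these zeros. Then $u_j\to\infty$, and $W(e^{u_j})\to\be$ by dominated
convergence. Taking $x=e^{u_j}$ in \eqref{clow} and using $\theta(x)\sim x$,
we obtain \eqref{t1}.

We turn to \eqref{t2} and \eqref{t3}. When $\log n\geq x_0$, both follow
from \eqref{cup}. Suppose that $\log n<x_0$, and define $k$ by
$N_k\leq n<N_{k+1}$. By \eqref{cheb}, $\theta(p_k)<x_0\leq\theta(3x_0/2)$,
so \eqref{table} applies to $k$. It is thus enough to show that
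$c(n)\leq c(N_k)$. Put
\[
g(y)=y\Big(\frac{N_k}{\vfi(N_k)}-2e^\ga\log y\Big),\qquad
y_k=\sqrt{\log N_k}.
\]
Since $n$ has at most $k$ distinct prime factors,
$n/\vfi(n)\leq N_k/\vfi(N_k)$, and so $c(n)\leq g(\sqrt{\log n})$. For
$y\geq y_k$, treating $k=1$ and $k\geq2$ separately in \eqref{table}, we find
\[
g'(y)\leq\frac{c(N_k)}{y_k}-2e^\ga\leq
\max\Big(\frac{c(2)}{\sqrt{\log2}},\frac{c(N_{66})}{\sqrt{\log6}}\Big)-2e^\ga
<3.1-3.5<0.
\]
Hence $c(n)\leq g(y_k)=c(N_k)$.

Lastly, \eqref{t4} is contained in \eqref{table} when $p_k<x_0$. When
$p_k\geq x_0$, we take $x=p_k$ in \eqref{clow} and use \eqref{cheb}:
\[
c(N_k)\geq e^\ga\sqrt{\frac23}\,\Big(1-\frac{\log(3/2)}{18}\Big)
\Big(2-\be-\frac{2.2}{18}\Big)>2.5>c(2).
\]
This proves Theorem \ref{thm}.\hfill$\Box$

\medskip

The size of $x_0$ is governed by \eqref{sq} and \eqref{cube}: the negative
secondary term coming from the squares of primes has to outweigh the
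contribution of the cubes. Is there an equally short argument for which the
check \eqref{table} could stop near $p_{120569}=1591883$?

\end{document}
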